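\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\Mp}{M_{\rm pole}}
\newcommand{\mev}{\,{\rm MeV}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\sla}{\slashed}
\newcommand{\D}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
{\LARGE\bf\boldmath $f_B$ and $f_{B_s}$ with higher-order corrections\\[2mm]
to the condensates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
The QCD sum rules for $f_B$ and $f_{B_s}$ contain the perturbative term at
order $\alpha_s^2$, but the quark condensate only at order $\alpha_s$ and the
other quark operators at tree level. We add one order to each quark operator
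through dimension five. The order $\alpha_s$ coefficients of the mixed
condensate, of $m\qq$ and of $m^2\qq$ are obtained in closed form for any
heavy-quark mass. The order $\alpha_s^2$ coefficient of $\qq$ is determined up
to a bounded spectral function of known integral, whose effect we estimate at
$1\mev$. With the continuum threshold fitted to the meson mass, the new terms
lower the values of Jamin and Lange by $12\pm2\mev$ and $8\pm2\mev$. For the
present bottom mass we find $f_B=201^{+14}_{-19}\mev$ and
$f_{B_s}=239^{+15}_{-21}\mev$. The corrections remove about half of the
difference from lattice QCD, which remains much more precise.

\section{Introduction}

Leptonic decays and the mixing of neutral $B$ mesons test the flavour sector
only as far as the decay constants are known. QCD sum rules \cite{svz,ae}
extract these constants from the correlator
\begin{equation}
\Psi(p^2)=i\int\! dx\,e^{ipx}\langle T\,j_5(x)j_5(0)^\dagger\rangle,\qquad
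j_5=(M+m)\,\bar q\,i\gamma_5Q ,
\end{equation}
where $\langle0|j_5|B\rangle=f_Bm_B^2$. The heavy and light masses $M$ and $m$
are $\MSb$ masses at a scale $\mu_m$, and $a=\alpha_s(\mu_a)/\pi$. After a Borel
transformation with parameter $u$, duality above a threshold $s_0$ gives
\begin{equation}\label{sr}
f_B^2=\cF(u,s_0)\equiv\frac{e^{m_B^2/u}}{m_B^4}\Big[\int^{s_0}\!ds\,e^{-s/u}
\rho_{\rm pt}(s)+u\widehat\Psi_{\rm cond}(u)\Big],\qquad
\frac{\partial\cF}{\partial(1/u)}=0 .
\end{equation}
The second equation is the sum rule for $m_B$, and it fixes $s_0$.

Jamin and Lange \cite{jl} combined the three-loop spectral function
$\rho_{\rm pt}$ of ref.~\cite{cs} with the one-loop coefficient of the quark
condensate. They found $f_B=210\pm19\mev$ and $f_{B_s}=244\pm21\mev$. Other
analyses with the three-loop term are refs.~\cite{ps,lms,nar,gkpr}; the last of
these gives $207^{+17}_{-9}\mev$ and $242^{+17}_{-12}\mev$. For a standard
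bottom mass, the central values lie above the lattice averages \cite{flag}
\begin{equation}\label{lat}
f_B=190.0\pm1.3\mev,\qquad f_{B_s}=230.3\pm1.3\mev .
\end{equation}
To our knowledge, the radiative corrections to the condensates in full QCD have
not advanced since ref.~\cite{jl}; see the review \cite{gs}. In heavy-quark
effective theory (HQET), the coefficients through dimension four are known to
three loops \cite{bg92,cg}. Those results omit corrections in $1/M$ and leave
the mixed condensate at tree level.

The missing terms matter. At tree level the quark condensate supplies $30\%$ of
$f_B^2$, and its influence grows by almost a factor of three once its effect on
$s_0$ is included.

In section~2 we calculate the order $\alpha_s$ coefficients of all quark
operators through dimension five. Section~3 treats the quark condensate at
order $\alpha_s^2$. The decay constants are evaluated in section~4 and compared
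with earlier results in section~5. The appendices contain the Borel transforms,
the renormalisation constants and the one-loop diagrams.

\section{\boldmath Condensate contributions at order $\alpha_s$}

Let $P_\mu=iD_\mu$ and $O=\bar q(P^2-\sla P^2)q$. In the conventions of
ref.~\cite{jl}, $\langle O\rangle=-\frac12\langle g_s\bar q\sigma Fq\rangle
=-\frac12m_0^2\qq$. All operators are minimally subtracted. Through dimension
five, the quark operators contribute
\begin{equation}\label{ope}
\Psi_q=-\frac{(M+m)^2}{M}\Big\{\qq\Big[C_0+\frac mMC_1+\frac{m^2}{M^2}C_2\Big]
+\frac{\langle O\rangle}{M^2}C_\sigma\Big\},\qquad
C_i=C_i^{(0)}+\frac a4C_i^{(1)}+\ldots
\end{equation}
We write $z=p^2/M^2$, $\D=1-z$, $L=\ln\D$ and $\ell=\ln(\mu_m^2/M^2)$. The
one-loop coefficients are
\begin{align}
C_0^{(1)}&=C_F\Big[\frac6\D-\frac{(8+6\ell)z}{\D^2}+\frac{6L}z\Big],\label{c0}\\
C_1^{(1)}&=C_F\Big[\frac{8+6\ell}{\D^3}-\frac{5+6\ell}{2\D^2}
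-\frac{11+6\ell}{2\D}+\frac{3(2-z)L}{\D^2}\Big],\label{c1}\\
C_2^{(1)}&=C_F\Big[-\frac{24+18\ell}{\D^4}+\frac{22+12\ell}{\D^3}
-\frac{4-6\ell}{\D^2}-\frac{6(1+z)L}{z\D^2}\Big],\\
C_\sigma^{(1)}&=\frac{C_F}{\D^3}\Big[\Big(14-\frac{18}\D\Big)z\ell
-\frac{24z^2}\D-2-2(1-2z+9z^2)\frac Lz\Big]\notag\\
&\quad-\frac{C_A}{\D^3}\Big[2z\ell+1+\frac32z+(1-z-4z^2)\frac Lz\Big].\label{cs}
\end{align}
Eq.~\eqref{c0} reproduces ref.~\cite{jl}. We have not found the other three in
the literature, apart from the limits mentioned below. Gluonic operators start
at order $\alpha_s$, where their coefficients are known \cite{jm}. The expansion
through dimension five is therefore now complete at this order.

To derive these results we use background fields in operator form \cite{nsvz}
and expand in $P$ and $m$ before integrating \cite{glt}. This gives the
coefficients of the bare operators. We work in $d=4-2\ep$ dimensions with
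anticommuting $\gamma_5$, set $M=1$, and normalise $\tr1=1$. Let
$\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$ and $F_{\mu\nu}=[P_\mu,P_\nu]$.
For any Dirac matrix $X$, Lorentz invariance and $\sla Pq=mq$ give
$\langle\bar qXq\rangle=\qq\,\tr X$ and
\begin{equation}\label{av}
\begin{split}
\langle\bar qXP_\mu q\rangle&=\frac md\qq\,\tr X\gamma_\mu,\\
\langle\bar qXP_\mu P_\nu q\rangle&=\frac1d\,\tr X\Big[m^2\qq g_{\mu\nu}
+\langle O\rangle\Big(g_{\mu\nu}+\frac{\gamma_{\mu\nu}}{d-1}\Big)\Big].
\end{split}
\end{equation}
After the two matrices $\gamma_5$ are removed, the heavy and light propagators
are $H(p)=(1+\sla p)^{-1}$ and $S(k)=(\sla k-m)^{-1}$. At tree level the braces
in eq.~\eqref{ope} equal $\langle\bar qH(p+P)q\rangle$, so that
\begin{equation}\label{tree}
C_0^{(0)}=\frac1\D,\quad C_1^{(0)}=-\frac1\D-\frac{2z}{d\D^2},\quad
C_2^{(0)}=\frac1{\D^2}+\frac{4z}{d\D^3},\quad C_\sigma^{(0)}=\frac{4z}{d\D^3}.
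\end{equation}

At one loop there are a self-energy diagram, two vertex diagrams and a box. We
split the gluon into a $U(N_c)$ part of weight $C_A/2$ and a $U(1)$ part of
weight $C_F-C_A/2$. In the first, the quark lines spanned by the gluon lie on a
closed colour loop. Such a loop feels the background only at order $F^2$, so
these lines are free. In background Feynman gauge the four diagrams then sum to
\begin{equation}\label{loop}
\frac a4\int\Big\langle\bar q\,[H(p+P)\gamma^\mu+\gamma^\mu S(k)]\,H(p+k)
\Big[\frac{g_{\mu\nu}}{(k-P)^2}-\frac{2F_{\mu\nu}}{k^4}\Big]
[\gamma^\nu H(p+P)+S(k)\gamma^\nu]\,q\Big\rangle ,
\end{equation}
with measure $\mu_m^{2\ep}d^dk/[i\pi^{d/2}\Gamma(1+\ep)]$. Without the factor
$a/4$, we denote the $g_{\mu\nu}$ term by $\qq\sum_nW_nm^n+X_0\langle O\rangle$
and the $F_{\mu\nu}$ term by $X_g\langle O\rangle$.

In the $U(1)$ part the gluon is free, and the inner quark lines depend on $k+P$.
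The terms symmetric in the components of $P$ reproduce $W_n$ and $X_0$ after
integration by parts. The commutator adds a term $X_q\langle O\rangle$. Hence
the bare coefficients are
\begin{equation}\label{bare}
C_{n,\rm bare}^{(1)}=C_FW_n,\qquad
C_{\sigma,\rm bare}^{(1)}=C_F(X_0+X_q)+\tfrac12C_A(X_g-X_q).
\end{equation}
These quantities are evaluated in appendix~C. Adding the counterterms of
appendix~B gives eqs.~\eqref{c0}--\eqref{cs}.

The results pass four checks.
\begin{enumerate}
\item All poles cancel, separately for $C_F$ and $C_A$, against independently
determined renormalisation constants.
\item The Ward identity $\Psi(0)=-(M+m)\langle\bar qq+\bar QQ\rangle$ \cite{bro}
requires every $C_i^{(1)}$ to vanish at $z=0$, and each does. Moreover, $X_0$,
$X_g$ and $X_q$ vanish there for every $d$.
\item For $-p^2=\mu_m^2\to\infty$, the corrections to $C_0$ and $C_1$ become the
factors $1+14a/3$ and $1+11a/3$ of the light-quark correlator \cite{light}.
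\item The static limit follows by expressing the most singular terms through the
pole mass and dividing by the squared matching coefficient $1+aC_F(4+3\ell)/4$.
Put $L_t=\ln(\mu_mMe^{\gamma_E}/u)$. In Borel space, $C_1$ then gives the factor
$1+aC_F(6L_t-5)/4$, in agreement with ref.~\cite{cg}.
\end{enumerate}
The same limit of $C_\sigma$ yields the correction to the mixed condensate in
HQET,
\begin{equation}
1+\frac a4\Big[C_F(16L_t-10)-C_A\Big(4L_t-\frac72\Big)\Big].
\end{equation}

\section{\boldmath The quark condensate at order $\alpha_s^2$}

We now set $m=0$ and take four massless flavours. We write the $\qq$ term of
$\Psi$ as $\cN\Phi(p^2)$, where $\cN=-M\qq$ is the scale-invariant product in
the five-flavour theory. Let $z_p=p^2/\Mp^2$ and $a_p=a(\Mp)$. We shall show that
\begin{align}
\Phi&=\frac{1+2a_p+a_p^2\,[R_0-R_1\ln(1-z_p)]}{1-z_p}
+\int_0^1\!dx\,\frac{-2a_p+a_p^2\,\varphi(x)}{1-xz_p}+{\cal O}(a_p^3),
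\label{phi}\\
R_0&=\frac{691}{36}+\frac{19\pi^2}{54}-\frac73\zeta(3)=19.862,\qquad
R_1=\frac{31}9+\frac{7\pi^2}{27}=6.003,\label{R}\\
\varphi(x)&=\frac{16}3\ln(1-x)-\frac{47}6\ln x+R_1-\frac{719}{36}+r(x).
\label{vphi}
\end{align}
The remainder $r$ has no logarithmic singularity at $x=1$, and it satisfies
\begin{equation}\label{r}
r(0)=0,\qquad \bar r\equiv\int_0^1r(x)\,dx=\frac{629}{36}-R_0-R_1=-8.393 .
\end{equation}
The derivation combines information from threshold, from large momentum and
from $p^2=0$, as ref.~\cite{cs} did for the perturbative term. The only cut of
$\Phi$ starts at $\Mp^2$, and $\Phi$ vanishes at infinity. Once its threshold
singularity is removed, it therefore obeys an unsubtracted dispersion relation
in $x=\Mp^2/s$. The order $a_p$ terms of eq.~\eqref{phi} are eq.~\eqref{c0},
rewritten with the pole mass.

\paragraph{Threshold singularity.}
At leading power, the pseudoscalar current is $C_s$ times the static current.
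The $\qq$ coefficient of the static correlator at Euclidean time $t_E$ is its
tree value times $C_{\rm st}$. At $\mu=\Mp$, refs.~\cite{match} and
\cite{bg92,cg} give, respectively,
\begin{align}
C_s&=1+\frac23a_p+\Big[\frac{15499}{1728}-\frac{\pi^2}{72}
+\frac{\pi^2\ln2}{18}-\frac{17}{36}\zeta(3)\Big]a_p^2,\\
C_{\rm st}&=1+2a_p+\Big[\frac{407}{36}+\frac{53\pi^2}{108}-\frac{14}9\zeta(3)
+R_1\ln\frac{\Mp t_Ee^{\gamma_E}}2\Big]a_p^2 .
\end{align}
The static result multiplies the four-flavour condensate. Since $m\bar qq$ is
unchanged by decoupling, $\qq^{(5)}=\zeta_m\qq^{(4)}$, with
$\zeta_m=1+\frac{89}{432}a_p^2$ \cite{dec}. The Borel transform corresponds to
$t_E=2\Mp/u$. For $u\ll\Mp^2$ we thus have
\begin{equation}
u\widehat\Phi\to\Mp^2\,e^{-\Mp^2/u}\;\frac{M(\Mp)}{\Mp}\,
\frac{C_s^2\,C_{\rm st}}{\zeta_m}.
\end{equation}
Inserting eq.~\eqref{pole} and inverting with eq.~\eqref{borel} gives the first
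term of eq.~\eqref{phi}, with the constants \eqref{R}.

\paragraph{Subleading logarithm at threshold.}
The behaviour of $\varphi$ at $x\to1$ is a $1/M$ effect. By the equations of
motion, the local $1/M$ corrections to the current are total derivatives of the
static current. They multiply the static spectral density. Away from threshold,
that density starts at order $a^2$ and contains no logarithm at this order.

The one-loop density $-2a_p$ must then come from the kinetic and chromomagnetic
insertions. The Gordon identity isolates the latter by replacing the heavy-quark
vertex $\gamma^\mu$ with $-\frac12\gamma^{\mu\nu}k_\nu$. In the notation of
appendix~C, the two vertex diagrams become, near threshold,
\begin{equation}
\frac{2(d-2)}\D\int\frac Y{D_1^2D_2}=\frac{(d-1)(d-2)}\D\int\frac t{D_1D_2}.
\end{equation}
The logarithmic part is $6L$, which is the entire logarithm of eq.~\eqref{c0} at
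$z=1$. The threshold density is therefore purely chromomagnetic at one loop.

The product of $\qq$ and $(MC_s)^2$ has no one-loop anomalous dimension. Scale
independence then fixes the leading logarithm of the density to be that of
$-2a(\mu)C_{\rm mag}(\mu)$ at $\mu=(1-x)\Mp$. Here
$C_{\rm mag}=1+\frac32a_p\ln(\mu/\Mp)+\ldots$ \cite{mag}. With
$a(\mu)=a_p[1-\frac{25}6a_p\ln(\mu/\Mp)]$, the coefficient of $\ln(1-x)$ is
$\frac{25}3-3=\frac{16}3$.

\paragraph{Large momentum.}
For $Q^2=-p^2\to\infty$, eq.~\eqref{c0} and scale invariance give
\begin{equation}
\Phi\to\frac{\Mp^2}{Q^2}\,g(Q^2),\qquad
g=\frac{M(Q)^2}{\Mp^2}\Big[1+\frac{14}3a(Q)+{\cal O}(a(Q)^2)\Big].
\end{equation}
The operators $M\bar QQ$ and $F^2$ are invariant under chiral rotations of $q$,
so they contain no $\qq$ term at $m=0$. The discontinuity of the unspecified
term in $g$ is of order $a^3$. With five-flavour running, at large $p^2=s$,
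\begin{equation}
\frac{z_p}\pi\,{\rm Im}\,\Phi\to\frac{dg}{d\ln s}
=-2a_p+a_p^2\Big[-\frac{253}{36}-\frac{28}3-\frac{161}{18}+\frac{16}3
+\Big(4+\frac{23}6\Big)\ln z_p\Big].
\end{equation}
By eq.~\eqref{phi}, the bracket equals $\varphi-R_1$ in this limit. This gives
the remaining explicit terms of eq.~\eqref{vphi} and $r(0)=0$.

\paragraph{Zero momentum.}
Since $\bar QQ$ contains no $\qq$ term, the Ward identity gives $\Phi(0)=1$ to
all orders. Hence $\int_0^1\varphi\,dx=-R_0$, which completes eq.~\eqref{r}.

\medskip
It remains to pass to the $\MSb$ mass. We write
$\ln(\Mp^2/M^2)=\eta_1a(M)+\eta_2a(M)^2$, with the coefficients \eqref{eta}, and
expand the Borel transform of eq.~\eqref{phi}. With $\tau=M^2/u$ and the
functions $\lambda$, $E$ and $E_L$ of appendix~A, the result is
\begin{align}
u\widehat\Phi&=M^2e^{-\tau}\,[1+a\,b_1+a^2b_2],\qquad
b_1=\eta_1(1-\tau)+2(1-E),\\
b_2&=\eta_2(1-\tau)+\frac{\eta_1^2}2(1-3\tau+\tau^2)+2\eta_1(2-\tau-E)
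+\frac{23}{12}\,b_1\ln\frac{\mu_a^2}{M^2}\notag\\
&\quad+R_0+R_1\lambda-\Big(\frac{16}3\lambda+\frac{719}{36}-R_1\Big)E
-\frac{17}6E_L+\int_0^1\frac{dx}x\,r(x)\,e^{\tau-\tau/x}.\label{b2}
\end{align}
Up to this point $r$ has not been approximated. Its shape is unknown. For the
numerical analysis we use the linear function allowed by eq.~\eqref{r},
$r=2\bar rx$, for which the last integral is $2\bar r(1-\tau E)$. We count the
whole of this contribution as an uncertainty.

\section{Numerical analysis}

The effect of the new terms can be found from the published solution of
eq.~\eqref{sr}, without integrating the three-loop spectral function again.
Each new term has the form
\begin{equation}
\delta\cF=\cF_0\,b(\tau),\qquad
\cF_0=\frac{\cN(M+m)^2}{m_B^4}\,e^{(m_B^2-M^2)/u}.
\end{equation}
Keep $u$ fixed, and let the accompanying change of $s_0$ add an amount $\omega$
to $\cF$. The mass sum rule requires
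$\omega\,(\bar s-m_B^2)=\partial\,\delta\cF/\partial(1/u)$, where $\bar s$ lies
between the old and new thresholds. To first order $\bar s=s_0$, and so
\begin{equation}\label{resp}
\delta f_B=\frac{\delta\cF+\omega}{2f_B}=\frac{\cF_0}{2f_B}\;
\frac{(s_0-M^2)\,b(\tau)+M^2\,b'(\tau)}{s_0-m_B^2}.
\end{equation}
Ref.~\cite{jl} works at the point $u_0$ where the mass sum rule is stationary.
The first two derivatives of $\cF$ with respect to $1/u$ vanish there, so a
displacement of $u_0$ has no effect at first order.

We start from the inputs of ref.~\cite{jl}: $m_b(m_b)=4.21\gev$,
$\alpha_s(M_Z)=0.1185$, $\qq(2\gev)=-(267\mev)^3$,
$\langle\bar ss\rangle/\qq=0.8$, $m_s(2\gev)=100\mev$ and $m_0^2=0.8\gev^2$.
They correspond to $a(m_b)=0.072$, $m_s/M=0.020$ and $\cN=0.095\gev^4$ for the
$B$ meson.

Eq.~\eqref{resp} can be tested on the terms already included in ref.~\cite{jl}.
For a change of $17\mev$ in $|\qq|^{1/3}$ it gives $\delta f_B=6.6\mev$. For a
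change of $0.3$ in $\langle\bar ss\rangle/\qq$ it gives
$\delta f_{B_s}=8.6\mev$. The full analysis quotes $6\mev$ and $8\mev$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccccccc}
\hline
&$\mu_m$&$M^2$&$s_0$&$u$&$10^3\cF_0$&$b_2$&$b_2'$&$f$ [MeV]&$\delta f$ [MeV]\\
\hline
$B$&3.0&20.34&34.4&4.0&16.3&$-26.8$&$-8.8$&200&$-18.0$\\
&4.21&17.72&33.6&5.6&13.3&$-17.6$&$-6.1$&210&$-11.1$\\
&6.0&15.63&33.5&6.8&11.6&$-18.7$&$-6.1$&220&$-10.4$\\
\hline
$B_s$&3.0&20.34&37.2&3.6&20.5&$-31.7$&$-8.5$&235&$-19.1$\\
&4.21&17.72&35.5&5.1&14.9&$-19.3$&$-4.4$&244&$-10.0$\\
&6.0&15.63&35.2&6.2&12.5&$-19.7$&$-2.6$&252&$-8.6$\\
\hline
$B$ \cite{gkpr}&3.0&19.98&33.9&5.5&11.3&$-12.3$&$-8.0$&207&$-9.9$\\
\hline
\end{tabular}
\caption{Shifts due to the order $\alpha_s^2$ quark condensate. Units are powers
of GeV unless stated. In the first six rows $\mu_a=m_b$, and $s_0$, $u$ and $f$
are those of ref.~\cite{jl}. The last row uses the inputs of ref.~\cite{gkpr},
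with $\mu_a=3\gev$, $a=0.0812$ and $\cN=0.105\gev^4$.}
\end{table}

Table~1 shows eq.~\eqref{resp} for $b=a^2b_2$. At the central point for the $B$
meson, the quark condensate contributes $2.77$, $-1.42$ and $-0.35$ to the last
factor of eq.~\eqref{resp} at orders $1$, $a$ and $a^2$. Of the resulting shift
of $-11.1\mev$, $-2.9\mev$ arises at fixed $s_0$. The rest comes from a decrease
of $s_0$ by about $1\gev^2$.

The shift is between $-9$ and $-11\mev$ in every row with $u>5\gev^2$. These
rows include the independent parameter choice of ref.~\cite{gkpr}. The shift is
larger in the two rows where $u$ is at or below the lower end, $4\gev^2$, of the
window of ref.~\cite{jl}.

The corrections of section~2 are smaller, and we evaluate them at the central
scale. The mixed condensate changes $f_B$ by $-0.5\mev$, and the
$m_s\langle\bar ss\rangle$ term changes $f_{B_s}$ by $+1.5\mev$. The mixed and
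$m_s^2\langle\bar ss\rangle$ terms each change $f_{B_s}$ by less than $0.1\mev$.

Two uncertainties are specific to our treatment. The first is the shape of $r$.
The linear function contributes $-1.2\mev$ to $f_B$. Constant and quadratic
functions with the same integral give $-0.7$ and $-1.6\mev$, well within the
assigned $100\%$. The second is the linearisation. Both the test above and the
difference between $\bar s$ and $s_0$ indicate an error near $10\%$ of the shift,
and we assign $15\%$. These errors are estimates, not bounds. Altogether,
\begin{equation}\label{shift}
\delta f_B=-11.6\pm2.1\mev,\qquad \delta f_{B_s}=-8.5\pm1.8\mev ,
\end{equation}
so the central values of ref.~\cite{jl} become $198\mev$ and $236\mev$.

Finally, we update the bottom mass to $m_b(m_b)=4.200\pm0.014\gev$ \cite{flag}.
Ref.~\cite{jl} gives slopes of $-15$ and $-16\mev$ per $50\mev$. Both constants
therefore rise by $3\mev$, with errors of $4.2$ and $4.5\mev$. The corrected
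values in table~1 give scale errors of $^{+11}_{-17}\mev$ and
$^{+9}_{-18}\mev$. We keep the other errors of ref.~\cite{jl}, which total $7$
and $10\mev$. Combining these in quadrature with those of eq.~\eqref{shift},
we obtain
\begin{equation}\label{final}
f_B=201^{+14}_{-19}\mev,\qquad f_{B_s}=239^{+15}_{-21}\mev .
\end{equation}
As in ref.~\cite{jl}, no separate error is included for the duality assumption.

\section{Conclusions}

We first compare with the lattice averages \eqref{lat}. For the present bottom
mass, the sum rule of ref.~\cite{jl} exceeds them by $23$ and $17\mev$. The new
terms reduce these differences to $11$ and $8\mev$. The central value of
$f_{B_s}/f_B$ moves from $1.16$ to $1.19$, compared with $1.21$ on the lattice.
No parameter was adjusted to the lattice decay constants.

The same terms are missing from later sum rule analyses. With a refitted
threshold, the value of ref.~\cite{gkpr} would fall from $207$ to $197\mev$.
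This change is as large as the lower error quoted there. Ref.~\cite{lms} needed
$m_b(m_b)\approx4.25\gev$ to reproduce the lattice value of $f_B$. In the
procedure used here, our correction has the same effect as raising $m_b$ by
about $40\mev$.

The sum rule now contains both of its dominant contributions at order
$\alpha_s^2$, and the expansion through dimension five is known at order
$\alpha_s$. The gain lies in the order of the expansion and in the removal of a
bias of about $5\%$ in $f_B$. The errors in eq.~\eqref{final} are not smaller
than those quoted in recent sum rule work, and they are more than ten times the
lattice errors. A full two-loop calculation would fix $r(x)$, but we expect it
to change the result by only about $1\mev$. A real reduction of the error
requires the order $\alpha_s^3$ terms and better control of duality.

\appendix
\section*{Appendices}
\section{The Borel transform}

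Let $\lambda=\ln\tau+\gamma_E$ and
\begin{equation}
E=\int_0^\infty\frac{e^{-\tau y}\,dy}{1+y}=e^\tau\Gamma(0,\tau),\qquad
E_L=\int_0^\infty\frac{e^{-\tau y}\ln(1+y)\,dy}{1+y}.
\end{equation}
Then $E'=E-1/\tau$ and $E_L'=E_L-E/\tau$. The integral with $\ln y$ in place of
$\ln(1+y)$ equals $-\lambda E-E_L$. Up to a common factor $M^2e^{-\tau}$, the map
$\Psi\to u\widehat\Psi$ acts as
\begin{equation}\label{borel}
\frac1{\D^n}\to\frac{\tau^{n-1}}{\Gamma(n)},\qquad
\frac L{\D^n}\to\frac{\tau^{n-1}}{\Gamma(n)}[\psi(n)-\ln\tau],\qquad
\frac Lz\to-E .
\end{equation}
Eqs.~\eqref{c1}--\eqref{cs} become
\begin{align}
C_1^{(1)}&\to C_F\big[3(\tau^2-\tau-1)\ell+4\tau^2+\tfrac12\tau-\tfrac{11}2
-3(1+\tau)\lambda\big],\\
C_2^{(1)}&\to C_F\big[-3\tau(\tau^2-2\tau-2)\ell-4\tau^3+11\tau^2-16\tau
+6(1+2\tau)\lambda+6E\big],\\
C_\sigma^{(1)}&\to C_F\big[-\tau(3\tau^2-16\tau+14)\ell-4\tau^3+11\tau^2-8\tau
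+2(4\tau^2-8\tau+1)\lambda+2E\big]\notag\\
&\quad+C_A\big[\tau(2-\tau)(\ell-\tfrac74)-(2\tau^2-5\tau-1)\lambda+E\big].
\end{align}

\section{Renormalisation}

For five flavours, $da/d\ln\mu^2=-\frac{23}{12}a^2$ and
$d\ln M/d\ln\mu^2=-a-\frac{253}{72}a^2$. The two-loop mass relation \cite{gbgs}
\begin{equation}\label{pole}
\frac{M(\Mp)}{\Mp}=1-\frac43a_p-\Big[\frac{817}{96}+\frac{\pi^2}9(1+\ln2)
-\frac{\zeta(3)}6\Big]a_p^2
\end{equation}
then gives
\begin{equation}\label{eta}
\eta_1=\frac83+2\ell,\qquad
\eta_2=16.778+\frac{109}{36}\ell-\frac{23}{12}\ell^2 .
\end{equation}

At one loop, the bare masses are $Z_mM$ and $Z_mm$, with $Z_m=1-3C_Fa/(4\ep)$.
The bare scalar operator is $\bar qq/Z_m$. Up to operators without quark fields,
\begin{equation}
O_{\rm bare}=O-\frac a{4\ep}\big[(5C_F-2C_A)\,O-6C_F\,m^2\bar qq\big].
\end{equation}
The diagonal term is the known anomalous dimension of the mixed condensate
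\cite{mix}. The other term comes from attaching the gluon in $O$ to either quark
leg. With $\kappa=P-k$ and $P^2=m^2$, each diagram is $aC_F/4$ times
\begin{equation}
\int\frac{\gamma^{\mu\nu}\kappa_\mu S(k)\gamma_\nu}{\kappa^2}
=\int\frac{3(m\sla\kappa-\kappa\cdot k)}{\kappa^2(k^2-m^2)}+{\rm finite}
=\frac{3m^2}\ep+{\rm finite}.
\end{equation}

These constants must be inserted into the $d$-dimensional tree terms
\eqref{tree}, including the prefactor $(M+m)^2$. The counterterm for
$C_\sigma^{(1)}$ is
\begin{equation}\label{ct}
\Big(\frac1\ep+\frac12\Big)\frac z{\D^3}
\Big[C_F\Big(\frac{18}\D-14\Big)+2C_A\Big].
\end{equation}
The counterterms for $C_0^{(1)}$, $C_1^{(1)}$ and $C_2^{(1)}$ have finite parts
$0$, $-3C_Fz(1+z)/(2\D^3)$ and $C_F(9z/\D^4-3z/\D^3)$, respectively.

\section{The one-loop diagrams}

\paragraph{Integrals.}
We set $\mu_m=M=1$. The scale is restored by $1/\ep\to1/\ep+\ell$ in the loop
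terms. Define
\begin{gather}
l=p+k,\qquad D_1=-k^2,\qquad D_2=1-l^2,\qquad h=H(l),\notag\\
w=p\cdot k=\tfrac12(\D+D_1-D_2),\qquad t=z+w,\qquad Y=w^2+zD_1,
\end{gather}
and $J_n=\int D_1^{-n}D_2^{-1}$, $K_n=\int D_1^{-n}D_2^{-2}$. Integrals without
$D_2$ in the denominator vanish. Integration by parts gives
\begin{gather}
\D K_n=K_{n-1}-(d-2n-1)J_n,\qquad 2K_n=-(d-n-2)J_n-n\D J_{n+1},\\
\int\frac Y{D_1^{n+1}D_2}=\frac{d-1}{2n}\int\frac t{D_1^nD_2},\qquad
\int\frac Y{D_1^nD_2^2}=-\frac{d-1}2\int\frac w{D_1^nD_2}.\label{Y}
\end{gather}
Up to terms of order $\ep$,
\begin{gather}
J_0=-\frac1\ep-1,\qquad J_1=\frac1\ep+2+\frac{\D L}z,\qquad
\D J_2=-\frac1\ep+\frac{(1+z)L}z,\notag\\
\D^3J_3=\frac1\ep+1+z-2L,\quad K_0=\frac1\ep,\quad K_1=-\frac Lz,\quad
\D^2K_2=-\frac1\ep-2+2L .\label{ints}
\end{gather}

The free self-energy is $\Sigma=\Sigma_1+\sla p\,\Sigma_2$, and
$H\Sigma H=f_e+\sla pf_o$, where
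\begin{gather}
\Sigma_1=-dJ_1,\qquad \Sigma_2=-\frac{d-2}{2z}\,[(1+z)J_1+J_0],\notag\\
f_e=\frac{(1+z)\Sigma_1-2z\Sigma_2}{\D^2},\qquad
f_o=\frac{(1+z)\Sigma_2-2\Sigma_1}{\D^2}.
\end{gather}
The two vertex diagrams are equal. Their $g_{\mu\nu}$ terms sum to
\begin{gather}
2\int\Big\langle\bar q\,\frac1{\D-2p\cdot P-m^2}\,(1-\sla p-\sla P)\,N\,
\frac1{(k-P)^2}\,q\Big\rangle,\label{vert}\\
N=\gamma^\mu hS\gamma_\mu=\frac{(d-2)\sla k+4w-dD_1+(d-4)\sla p\sla k
-m[d+(d-2)\sla l\,]}{(D_1+m^2)D_2}.\notag
\end{gather}
Below, $n_0=2w-dD_1$, and primes denote $d/dz$.

\paragraph{Mass corrections.}
Here $P$ is a commuting on-shell momentum, averaged with eq.~\eqref{av}. The
numerator of $(1-m-\sla p)N$ has the scalar part $n_0+m[(d-2)z-d-n_0]+dm^2$. Its
vector part, to the order needed, is
\begin{equation}
[d-2-(d-4)z]\,k-(4w-dD_1)\,p+2m\,[p-(d-2)k].
\end{equation}
The box is $\int\gamma^\mu ShS\gamma_\mu/(k-P)^2$. At orders $1$, $m$ and $m^2$ it
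gives $dJ_2$, $(d^2-d+2)(\D J_3-J_2)/d$ and $-(2d+8/d)J_3$. Adding the
self-energy and eq.~\eqref{vert}, we find
\begin{align}
W_0&=f_e+(d-2)J_2+\frac{2(d-1)}\D J_1,\\
W_1&=f_o+\frac{2z}df_o'+\frac{(d-2)(d+1)}d\D J_3
+\frac1d\Big[(d-2)(d-3)+\frac{4(d-1)}\D\Big]J_2\notag\\
&\quad-2(d-1)\Big[\frac1\D+\frac{2z}{d\D^2}\Big]J_1,\\
W_2&=f_e'+\frac{2z}df_e''+\frac2d\Big\{(4-d^2)J_3
-\Big[\frac{(d+2)(d-1)}\D+\frac{4(1+z)}{\D^2}\Big]J_2\notag\\
&\qquad+\Big[\frac{(d+1)(d-2)}{\D^2}+\frac{4(d-1)z}{\D^3}\Big]J_1\Big\}.
\end{align}

\paragraph{Mixed condensate.}
Now $m=0$, and $\langle X\rangle$ stands for the coefficient of
$\langle O\rangle$ in $\langle\bar qXq\rangle$. Put
$\sla F=\frac12\gamma^{\mu\nu}F_{\mu\nu}$, $F_v=v^\mu F_{\mu\nu}\gamma^\nu$ and
$v\wedge F=\frac12\{\sla v,\sla F\}$. Eq.~\eqref{av} gives
\begin{gather}
\langle\sla F\rangle=-1,\qquad
\langle\sla vF_{v'}\rangle=-\langle F_{v'}\sla v\rangle=-\frac2d\,v\cdot v',\qquad
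\langle\sla v\,(v'\wedge F)\rangle=-\frac{d-2}d\,v\cdot v',\notag\\
\langle p^\mu k^\nu F_{\mu\nu}\,\sla p\sla k\rangle=\frac{2Y}{d(d-1)}.
\end{gather}
With $H=H(p)$, we also need
\begin{equation}
s_1=-\langle H\sla FH\rangle=\frac{d+(d-4)z}{d\D^2},\qquad
s_2=-\langle H(p\wedge F)H\rangle=-\frac{2(d-2)z}{d\D^2}.
\end{equation}
Each $X$ below lists the self-energy, vertex and box contributions in this order.

For $X_0$, use $(p+P)^2=(\sla p+\sla P)^2-\sla F$. The self-energy is then a
function of $\sla p+\sla P$, plus $-\Sigma_1'\sla F-\Sigma_2'\,p\wedge F$. The
second-order terms of eq.~\eqref{vert} are
\begin{equation}
\frac2d\int\frac1{D_1^2D_2}\Big\{n_0\Big[\frac{4-d}{\D D_1}+\frac{4w}{\D^2D_1}
-\frac{4z}{\D^3}\Big]-\frac{8Y}{(d-1)\D^2D_1}+\frac{4(d-2)w}{\D^2}\Big\}.
\end{equation}
In the box, the gluon propagator averages to $(4-d)/(dD_1^2)$. Thus
\begin{align}
X_0&=\frac{2z}df_e''+\Sigma_1's_1+\Sigma_2's_2
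+\frac2d\Big\{(6-d)J_3+\Big[\frac{d^2-5d+3}\D-\frac{6z}{\D^2}\Big]J_2\notag\\
&\qquad+\Big[\frac{4(d-1)z}{\D^3}-\frac3{\D^2}\Big]J_1\Big\}+(d-4)J_3 .
\end{align}

For $X_g$, the self-energy is $4\int(s_1+ts_2/z)/(D_1^2D_2)$. In the other
diagrams, $\gamma^\nu F_{\mu\nu}$ next to $q$ is replaced by $-2\gamma_\mu/d$.
This gives
\begin{equation}
X_g=\frac4{d\D^2}\big[2\D J_2-(d-2)J_1\big]
+\frac8d\Big[J_3-\frac{d-1}\D J_2\Big]-4J_3 .
\end{equation}

For $X_q$, a subscript $F$ denotes the commutator term of a function of $k+P$:
\begin{equation}
h_F=\frac{\sla F-l\wedge F}{D_2^2},\qquad S_F=-\frac{k\wedge F}{D_1^2},\qquad
(AB)_F=A_FB+AB_F+\tfrac12F_{\mu\nu}\,\partial^\mu A\,\partial^\nu B .
\end{equation}
The self-energy is $\int[(d-4)s_1+(d-6)ts_2/z]/(D_1D_2^2)$. For the vertex, we
split $(hS)_F$ into its even part $U_e$ and its parts $U_1$ and $U_3$ with one
and three antisymmetrised Dirac matrices. Let
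$\Omega=1/(D_1D_2^2)+1/(D_1^2D_2)$. After $Y$ is removed with eq.~\eqref{Y},
\begin{align}
d\,\langle\sla pU_1\rangle&=\frac{2z}{D_1D_2^2}+\frac{2w}{D_1^2D_2},\qquad
d\,\langle\sla pU_3\rangle=(d-2)\,w\,\Omega,\notag\\
d\,\langle U_e\rangle&=(d-2)(D_1-w)\,\Omega+\frac{4-d}{D_1D_2}
-\frac2{D_1D_2^2}-\frac{2w}{D_1^2D_2},\\
d\,\langle(ShS)_F\rangle&=\frac{d-2}{D_1D_2^2}+\frac{d+2}{D_1^2D_2}
-\frac{2\D}{D_1^2D_2^2}.\notag
\end{align}
The vertex integrand is
$-2\langle(d-2)\sla pU_1+(d-6)\sla pU_3+(d-4)U_e\rangle/(\D D_1)$. The box
integrand is $-(d-4)\langle(ShS)_F\rangle/D_1$. Therefore
\begin{align}
X_q&=\frac1{d\D^2}\big[4(d-3+z)K_1-(d-2)(d-6)(K_0-J_1)\big]\notag\\
&\quad-\frac2{d\D}\big[(d-2)(d-5)K_1+(4-3(d-2)\D)K_2+2(d-3)J_2
-(d-4)\D J_3\big]\notag\\
&\quad-\frac{(d-4)^2}d\,(K_2+3J_3).
\end{align}

Inserting eq.~\eqref{ints}, we obtain
\begin{align}
\D^3X_0&=\Big(12-\frac{18}\D\Big)\frac z\ep-\frac{33z}\D+2+23z
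+2(1-z-6z^2)\frac Lz,\notag\\
\D^3X_g&=-\frac{2z}\ep-6+3z-2(3-4z-z^2)\frac Lz,\\
\D^3X_q&=\frac{2z}\ep-4+8z-2(2-3z+3z^2)\frac Lz .\notag
\end{align}
Together with eqs.~\eqref{bare} and \eqref{ct}, these give eq.~\eqref{cs}.

\end{document}
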